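\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\Dirac}{\mathcal{D}}
\newcommand{\Bd}{\mathcal{D}^{\partial}}
\newcommand{\cb}{\bar{c}}
\newcommand{\dM}{{\partial M}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\title[Rigidity of spin fill-ins without an index formula]{A short proof of the rigidity of spin fill-ins, without an index formula}
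\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cecchini, Hirsch and Zeidler that only Euclidean disks attain Gromov's mean curvature bound for spin fill-ins with non-negative scalar curvature.
The proof also yields their almost rigidity theorem for strictly convex domains, and it is the same in every dimension $n\geq2$.
A single integral formula produces harmonic spinors, by the Fredholm alternative, and shows that they converge to a parallel one.
The Cauchy--Schwarz inequality then turns the limit into the differential of the desired isometry.
\end{abstract}
\maketitle

\section{Introduction}

Non-negative scalar curvature on a compact manifold limits how large the mean curvature of its boundary can be.
This principle underlies the study of quasi-local mass, as in the work of Shi--Tam~\cite{ShiTam}.
The present article concerns a sharp form of it, which is phrased in the following terms.

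\begin{definition}
Let $(\Sigma,g_\Sigma)$ be a closed Riemannian spin manifold of dimension $n-1$ and let $h\in C^\infty(\Sigma)$.
A \emph{spin NNSC fill-in} of $(\Sigma,g_\Sigma,h)$ is a compact connected Riemannian spin manifold $M$ with $\scal\geq0$ whose boundary is $(\Sigma,g_\Sigma)$, with its spin structure, and has mean curvature $H_\dM=h$.
The \emph{hyperspherical radius} $\Rad(\Sigma)$ is the supremum of all $R>0$ for which some smooth map $\Sigma\to\Sph^{n-1}$ of non-zero degree is $\frac1R$-Lipschitz.
\end{definition}

Here the boundary of the unit disk in $\R^n$ has mean curvature $n-1$.
The inequality in the next theorem is due to Gromov~\cite{Gromov}.
He conjectured the equality case, which was settled by Cecchini--Hirsch--Zeidler.

\begin{theorem}[{\cite[Theorem~1.5]{CHZ}}]\label{thm:gromov}
Let $n\geq2$, let $\Sigma^{n-1}$ be connected, and let $M$ be a spin NNSC fill-in of $(\Sigma,g_\Sigma,h)$. With $R=\Rad(\Sigma)$ we have
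\[
  \min_\Sigma h\leq\frac{n-1}{R}.
\]
Equality holds if and only if $M$ is a Euclidean disk of radius $R$ and $h=\frac{n-1}{R}$.
\end{theorem}

The supremum defining $R$ need not be attained by a smooth map, so one has to work with almost extremal maps.
We call a compact convex domain $\Omega\subset\R^n$ \emph{strictly convex} if its boundary is smooth and has positive principal curvatures.

\begin{theorem}[{\cite[Theorem~1.6]{CHZ}} for $n\geq3$]\label{thm:almost}
Let $n\geq2$, let $\Omega\subset\R^n$ be strictly convex, and let $M^n$ be a compact connected Riemannian spin manifold with boundary and $\scal\geq0$.
Given $p\in[1,\infty)$ and $\varepsilon>0$, there is $\delta=\delta(M,\Omega,p,\varepsilon)>0$ with the following property.
If a smooth map $f\colon\dM\to\dO$ satisfies
\begin{equation}\label{eq:hyp}
  \Lip(f)\leq1+\delta,\qquad H_\dM\geq H_\dO\circ f-\delta,\qquad \deg(f)\neq0,
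\end{equation}
then $f$ is $\varepsilon$-close in $W^{1,p}(\dM,\R^n)$ to the restriction $\phi$ of an isometry $M\to\Omega$.
In particular, $M$ is flat and $\II_\dM=\phi^*\II_\dO$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.7]{CHZ}} for $n\geq3$]\label{cor:lip}
For $M$ and $\Omega$ as in Theorem~\ref{thm:almost}, every $1$-Lipschitz map $f\colon\dM\to\dO$ of non-zero degree with $H_\dM\geq H_\dO\circ f$ is the restriction of an isometry $M\to\Omega$.
\end{corollary}

We know of three spinorial proofs of Theorem~\ref{thm:gromov}.
The original one~\cite{CHZ} computes an index from a splitting theorem and Hodge theory.
It controls the differentials of almost extremal maps through polar decompositions and a quantitative matrix H\"older inequality, and it identifies $M$ by gluing on a Euclidean exterior.
B\"ar~\cite{Baer} bounds the first Dirac eigenvalue of $\Sigma$ using Lipschitz twisting bundles and, depending on the parity of the dimension, the Atiyah--Singer theorem or a spectral flow formula.
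He concludes with the Hijazi--Montiel--Zhang estimate and the rigidity theorem of Shi--Tam.
Chow~\cite{Chow}, who treats general initial data sets, uses an index computation from~\cite{BBCH} for odd $n$ and a limit over coverings of $M\times\Sph^1$ for even $n$.
Rigidity for a smooth extremal map goes back to Wang--Xie~\cite{WangXie}.
Versions without the spin assumption have been obtained with capillary hypersurfaces and dimension descent~\cite{WWZ,WWXZ}.

Our proof needs no index formula, no distinction of parities and no earlier rigidity theorem.
Besides the Schr\"odinger--Lichnerowicz formula and standard linear elliptic theory, it uses only Hopf's theorem that maps of degree zero extend.
It is organized around a linear map $A_\Psi\colon TM\to\R^n$ attached to each spinor $\Psi$.
This map has norm at most $|\Psi|^2$, and the boundary condition prescribes its value on the unit normal.
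When $\Psi$ is parallel and of unit length, these two facts and the surjectivity of $f$ force $A_\Psi$ to be a parallel isometry.
So we never have to analyze near-equality in a spinorial estimate.
Convergence in $W^{1,p}$ follows afterwards from one integration by parts.

Several ingredients come from earlier work.
The boundary condition and its estimate are those of Lott~\cite{Lott} and Brendle~\cite{Brendle}, and we use them on the bundle employed in~\cite{CHZ}.
The existence proof adapts the localization method of Witten~\cite{Witten}; the same perturbation occurs in~\cite[Appendix~A]{CHZ}.
Brendle~\cite{Brendle} already deduced flatness from the boundary condition of a limiting parallel spinor, using irreducibility of the spin representation.
The components of $A_\Psi$ appear in~\cite[Proposition~5.2]{CHZ}, at a stage where $f$ is known to be an isometry, and Chow~\cite[Section~2]{Chow} used their normal parts to show that the limit map is smooth.
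Harmonic extension is also how the isometry is built in~\cite[Section~2]{WWXZ}.
What we add is the existence argument by the Fredholm alternative in Section~\ref{sec:existence} and the direct route from the boundary condition to $df=A_\Psi$ in Section~\ref{sec:rigidity}.

Section~\ref{sec:notation} fixes notation and states the analytic facts that we quote.
The integral formula is proved in Section~\ref{sec:formula}, harmonic spinors are constructed in Section~\ref{sec:existence}, and the results above are derived in Section~\ref{sec:rigidity}.
Appendix~\ref{app:miao}, which is not needed for them, recovers the two other fill-in theorems of~\cite{CHZ} from the same boundary value problem.

\section{Notation and conventions}\label{sec:notation}

Throughout, $M$ is a compact connected Riemannian spin manifold of dimension $n\geq2$ with non-empty, possibly disconnected boundary.
We write $\nu$ for the \emph{exterior} unit normal and $e_1,\dots,e_n$ for a local orthonormal frame, with $e_n=\nu$ along $\dM$.
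Thus $H\coloneqq H_\dM=\sum_{j<n}\ip{\nabla_{e_j}\nu}{e_j}$.
The norm and inner product of $L^2(M)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

\subsection{The spinor bundle and Weitzenb\"ock formula}
A vector $v\in\R^n$ acts on $\bigwedge\R^n$ in two ways:
\[
  c(v)\alpha=v\wedge\alpha-\iota_v\alpha,\qquad \cb(v)\alpha=v\wedge\alpha+\iota_v\alpha.
\]
Let $S=P_{\mathrm{Spin}}(M)\times_c\bigwedge\R^n$ be the real spinor bundle associated to the Clifford action $c$.
The group $\mathrm{Spin}_n$ acts by even products of the $c(v)$, which preserve the parity of forms and commute with $\cb$.
Hence $S=S^+\oplus S^-$ splits into even and odd parts, and each $\cb(v)$ defines a parallel endomorphism of $S$.
For $X\in TM$ and $v\in\R^n$, the map $c(X)$ is skew-symmetric, $\cb(v)$ is symmetric, both interchange $S^+$ and $S^-$, and
\[
  c(X)^2=-|X|^2,\qquad \cb(v)^2=|v|^2,\qquad c(X)\cb(v)=-\cb(v)c(X).
\]
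The Dirac operator $\Dirac=\sum_jc(e_j)\nabla_{e_j}$ satisfies $\Dirac^2=\nabla^*\nabla+\frac14\scal$, see~\cite[Theorem~II.8.8]{LM}.
For smooth $\Psi$, integration by parts gives
\begin{equation}\label{eq:SL}
  \|\Dirac\Psi\|^2=\int_M\Bigl(|\nabla\Psi|^2+\frac{\scal}{4}|\Psi|^2\Bigr)
  -\int_\dM\sum_{j<n}\ip{c(\nu)c(e_j)\nabla_{e_j}\Psi}{\Psi}.
\end{equation}

\subsection{Local boundary conditions}\label{subsec:bc}
Given a smooth map $N\colon\dM\to\Sph^{n-1}$, let $H^1_N(S)$ be the space of $H^1$-sections with
\begin{equation}\label{eq:bc}
  c(\nu)\Psi=\cb(N)\Psi\quad\text{on }\dM.
\end{equation}
Equivalently, $\chi\Psi=\Psi$ for the symmetric involution $\chi=\cb(N)c(\nu)$.
As $\chi$ preserves parity, $H^1_N(S)=H^1_N(S^+)\oplus H^1_N(S^-)$.
Moreover, $\chi$ anticommutes with $c(\nu)$ and with $c(\nu)c(X)$ for $X$ tangent to $\dM$.
So \eqref{eq:bc} is a self-adjoint local elliptic boundary condition.
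The general theory \cite[\S\S7--8, in particular Corollary~7.23]{BB}, applied to $S\otimes\mathbb C$, gives the following for every smooth $F\colon M\to\R^n$.
The operator
\[
  \Dirac_F\coloneqq\Dirac+\cb(F)\colon H^1_N(S)\to L^2(S)
\]
is Fredholm, it is self-adjoint as an unbounded operator on $L^2(S)$, and $\Psi\in H^1_N(S)$ is smooth up to the boundary whenever $\Dirac_F\Psi$ is.

\section{The main integral formula}\label{sec:formula}

For $\Psi\in S_x$ define $A_\Psi\colon T_xM\to\R^n$ by
\[
  \ip{A_\Psi X}{v}=\ip{c(X)\Psi}{\cb(v)\Psi}.
\]
The Cauchy--Schwarz inequality and the identity $\ip{\cb(w)\Psi}{\cb(v)\Psi}=\ip{w}{v}|\Psi|^2$ show that
\begin{equation}\label{eq:A}
  |A_\Psi|_\op\leq|\Psi|^2,\qquad\text{and}\qquad
  A_\Psi\nu=|\Psi|^2N\ \text{ if \eqref{eq:bc} holds}.
\end{equation}
We write $\ip{A_\Psi}{dF}=\sum_{j}\ip{A_\Psi e_j}{dF(e_j)}$.
For maps defined only on $\dM$, the sum runs over $j<n$.

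\begin{proposition}
For every smooth $F\colon M\to\R^n$ and every smooth section $\Psi$ satisfying \eqref{eq:bc},
\begin{equation}\label{eq:main}
\begin{aligned}
  \|\Dirac_F\Psi\|^2={}&\int_M\Bigl(|\nabla\Psi|^2+\bigl(\tfrac14\scal+|F|^2\bigr)|\Psi|^2-\ip{A_\Psi}{dF}\Bigr)\\
  &+\int_\dM\Bigl(\bigl(\tfrac12H+\ip{F}{N}\bigr)|\Psi|^2-\tfrac12\ip{A_\Psi}{dN}\Bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:bc} along $e_j$, $j<n$, gives
\[
  \bigl(c(\nu)-\cb(N)\bigr)\nabla_{e_j}\Psi=\cb(dN(e_j))\Psi-c(\nabla_{e_j}\nu)\Psi.
\]
Pair this with $c(e_j)\Psi$ and sum over $j$.
Since $\cb(N)c(e_j)\Psi=c(\nu)c(e_j)\Psi$ by \eqref{eq:bc}, the two terms on the left contribute equally, and
\[
  2\sum_{j<n}\ip{c(\nu)c(e_j)\nabla_{e_j}\Psi}{\Psi}=\ip{A_\Psi}{dN}-H|\Psi|^2.
\]
Together with \eqref{eq:SL}, this is the case $F=0$.
For general $F$, expand $|\Dirac\Psi+\cb(F)\Psi|^2$.
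By the product rule, the cross term is
\[
  2\ip{\Dirac\Psi}{\cb(F)\Psi}=\dv(A_\Psi^*F)-\ip{A_\Psi}{dF}.
\]
Now apply the divergence theorem, noting that $\ip{A_\Psi^*F}{\nu}=\ip{F}{N}|\Psi|^2$ by \eqref{eq:A}.
\end{proof}

\section{Existence of harmonic spinors}\label{sec:existence}

No curvature assumption is made in this section.
We choose $F$ so that, as $t\to\infty$, the operator $\Dirac_{tF}$ becomes large on all odd sections but stays bounded on an even Gaussian.
This cannot happen if $\Dirac$ is invertible.

\begin{proposition}\label{prop:existence}
If $\deg(N)>0$, there is a smooth section $\Psi\neq0$ with $\Dirac\Psi=0$ which satisfies \eqref{eq:bc}.
\end{proposition}

\begin{proof}
Choose $\deg(N)$ disjoint small closed geodesic balls in the interior of $M$, with oriented normal coordinates $x$ on each.
Removing their interiors leaves a connected manifold $M'$.
The map $\partial M'\to\Sph^{n-1}$ given by $N$ on $\dM$ and by $x/|x|$ on the small spheres has total degree zero.
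By Hopf's extension theorem \cite[Chapter~5, \S1]{Hirsch}, a map of degree zero from the boundary of a compact connected oriented $n$-manifold to $\Sph^{n-1}$ extends over that manifold.
We multiply such an extension by a suitable positive function, smooth it, and shrink the balls.
This yields a smooth map $F\colon M\to\R^n$ with $F=N$ on $\dM$, with $F=x$ on each ball, and with no zeros except the centers.

Let $E_1,\dots,E_n$ be the standard basis of $\R^n$.
At each center, a spin lift of the oriented coordinate frame identifies the fiber of $S$ with $\bigwedge\R^n$, preserving parity, so that $c(\partial_j)=c(E_j)$.
Below, $C$ denotes positive constants independent of $t$.

\smallskip\noindent\emph{Odd sections.}
If $\Psi=\sum_k\Psi_k$ is a spinor at a center, with $\Psi_k\in\bigwedge^k\R^n$, then
\[
  \ip{A_\Psi}{dF}=\sum_j\bigl(|E_j\wedge\Psi|^2-|\iota_{E_j}\Psi|^2\bigr)=\sum_k(n-2k)|\Psi_k|^2.
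\]
For odd $\Psi$ this is at most $(n-2)|\Psi|^2$.
Let $V=\frac{n-1}{n}\,\theta\sum_jx^j\partial_j$, where the cutoff $\theta\colon M\to[0,1]$ is supported in the balls and equals $1$ near the centers.
Then $|F|^2-|V|^2\geq\frac1n|F|^2$ on $M$, and $\dv V=n-1$ at the centers.
By continuity near the centers, and because $|F|$ is bounded below away from them,
\begin{equation}\label{eq:pointwise}
  (\dv V)|\Psi|^2-\ip{A_\Psi}{dF}\geq\bigl(\tfrac12-C|F|^2\bigr)|\Psi|^2
  \quad\text{for all }\Psi\in S^-.
\end{equation}
Now let $\Psi\in H^1_N(S^-)$ be smooth.
Expanding $\int_M|\nabla\Psi+tV^\flat\otimes\Psi|^2\geq0$ and integrating by parts gives
\[
  \|\nabla\Psi\|^2\geq\int_M\bigl(t\dv V-t^2|V|^2\bigr)|\Psi|^2.
\]
Insert this and \eqref{eq:pointwise} into \eqref{eq:main} for the map $tF$.
As $\ip{tF}{N}=t$ on $\dM$, the boundary integrand is non-negative for large $t$.
So for all large $t$, independently of $\Psi$,
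\begin{equation}\label{eq:odd}
  \|\Dirac_{tF}\Psi\|^2\geq\int_M\Bigl(\Bigl(\frac{t^2}{n}-Ct\Bigr)|F|^2+\frac t2+\frac{\scal}{4}\Bigr)|\Psi|^2\geq\frac t4\|\Psi\|^2.
\end{equation}

\smallskip\noindent\emph{An even section.}
Fix a smooth section $\varphi$ of $S^+$ which is supported in one of the balls and equals $1\in\bigwedge^0\R^n$ at its center.
For $\varphi_t=e^{-t|x|^2/2}\varphi$, the Gauss lemma gives
\[
  \Dirac_{tF}\varphi_t=e^{-t|x|^2/2}\Bigl(\Dirac\varphi+t\sum_jx^j\bigl(\cb(E_j)-c(\partial_j)\bigr)\varphi\Bigr).
\]
Each $(\cb(E_j)-c(\partial_j))\varphi$ vanishes at the center, so $|\Dirac_{tF}\varphi_t|\leq C(1+t|x|^2)e^{-t|x|^2/2}$.
Substituting $y=\sqrt t\,x$, we find $\|\Dirac_{tF}\varphi_t\|^2\leq Ct^{-n/2}$ and $\|\varphi_t\|^2\geq C^{-1}t^{-n/2}$ for $t\geq1$.
Hence
\begin{equation}\label{eq:even}
  \|\Dirac_{tF}\varphi_t\|\leq C\|\varphi_t\|.
\end{equation}

\smallskip\noindent\emph{The Fredholm alternative.}
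Suppose that $\Dirac\colon H^1_N(S)\to L^2(S)$ is injective.
Being self-adjoint and Fredholm, it is then bijective, and it restricts to an isomorphism $H^1_N(S^-)\to L^2(S^+)$.
By the Rellich theorem, $\Dirac_{tF}\colon H^1_N(S^-)\to L^2(S^+)$ is a compact perturbation of this isomorphism.
For large $t$ it is injective by \eqref{eq:odd} and regularity, and therefore surjective.
Thus $\varphi_t=\Dirac_{tF}\Psi$ for a smooth $\Psi\in H^1_N(S^-)$.
From \eqref{eq:odd} and \eqref{eq:even} we get
\[
  \|\varphi_t\|^2=(\Dirac_{tF}\Psi,\varphi_t)=(\Psi,\Dirac_{tF}\varphi_t)\leq\frac{2C}{\sqrt t}\|\varphi_t\|^2,
\]
which is false for large $t$.
\end{proof}

\section{Almost rigidity for maps to Euclidean domains}\label{sec:rigidity}

The three results of the introduction follow from one statement about sequences.

\begin{proposition}\label{prop:sequence}
Assume that $\scal\geq0$ on $M$ and that $\Omega\subset\R^n$ is strictly convex.
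Let $f_i\colon\dM\to\dO$ be smooth maps which satisfy \eqref{eq:hyp} with $\delta=\delta_i\searrow0$ and converge uniformly to a map $f$.
Then $f$ is the restriction of an isometry $M\to\Omega$, and $f_i\to f$ in $W^{1,p}(\dM,\R^n)$ for all $p<\infty$.
\end{proposition}

\begin{proof}
The exterior Gauss map $\nu_\Omega\colon\dO\to\Sph^{n-1}$ is a diffeomorphism.
Put $N_i=\nu_\Omega\circ f_i$ and $N=\nu_\Omega\circ f$.
For large $i$ the maps $N_i$ are homotopic to $N$.
So we may discard finitely many terms and orient $M$ such that $\deg(N_i)=\deg(N)>0$.
In particular, $N$ is surjective.
In the limit, $f$ is $1$-Lipschitz and $H\geq H_\dO\circ f>0$.

We will use the following computation twice.
Let $u\colon\dM\to\dO$ be smooth, and let $v_1,\dots,v_{n-1}$ be orthonormal principal directions of $\dO$ at $u(x)$, with principal curvatures $\kappa_k>0$.
Then $d(\nu_\Omega\circ u)=\sum_k\kappa_k\ip{du(\cdot)}{v_k}v_k$.
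Hence every linear map $B\colon T_xM\to\R^n$ satisfies
\begin{equation}\label{eq:CS}
  \ip{B}{d(\nu_\Omega\circ u)}=\sum_k\kappa_k\ip{B^*v_k}{du^*v_k}\leq H_\dO(u(x))\,|B|_\op\,|du|_\op.
\end{equation}

\smallskip\noindent\emph{Step 1: A parallel spinor.}
Proposition~\ref{prop:existence} provides smooth harmonic sections $\Psi_i\in H^1_{N_i}(S)$ with $\|\Psi_i\|=1$.
By \eqref{eq:CS}, \eqref{eq:A} and \eqref{eq:hyp},
\[
  \ip{A_{\Psi_i}}{dN_i}\leq(1+\delta_i)(H+\delta_i)|\Psi_i|^2.
\]
So \eqref{eq:main} with $F=0$ and the trace theorem yield constants independent of $i$ with
\[
  \|\nabla\Psi_i\|^2\leq C\delta_i\int_\dM|\Psi_i|^2\leq C'\delta_i\bigl(1+\|\nabla\Psi_i\|^2\bigr).
\]
Thus $\|\nabla\Psi_i\|\to0$.
By the Rellich theorem a subsequence converges in $L^2$, and hence in $H^1$, to a section $\Psi\neq0$ with $\nabla\Psi=0$.
Such a section is smooth, and we rescale it so that $|\Psi|\equiv1$.
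The boundary values converge in $L^2(\dM)$ and $N_i\to N$ uniformly, so $c(\nu)\Psi=\cb(N)\Psi$ on $\dM$.

By \eqref{eq:A}, the parallel bundle map $A=A_\Psi\colon TM\to\R^n$ satisfies
\begin{equation}\label{eq:key}
  |A|_\op\leq1,\qquad A\nu=N.
\end{equation}
Spinors play no further role.

\smallskip\noindent\emph{Step 2: $A$ is an isometry.}
Given a unit vector $v\in\R^n$, choose $x\in\dM$ with $N(x)=v$.
At $x$ we have $\ip{A^*v}{\nu}=1$ and $|A^*v|\leq1$ by \eqref{eq:key}, so $|A^*v|=1$ there.
The vector field $A^*v$ is parallel, so it has unit length everywhere.
Hence $A^*$ and $A$ are isometries at each point, and the fields $A^*E_j$ form a parallel orthonormal frame of $M$.

\smallskip\noindent\emph{Step 3: $df=A$ on $T(\dM)$.}
The map $f=\nu_\Omega^{-1}(A\nu)$ is smooth, with $|df|_\op\leq1$.
Differentiating $N=A\nu$ gives $dN(X)=A\nabla_X\nu$.
Using Step~2 and then \eqref{eq:CS}, we obtain
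\[
  H=\ip{A}{dN}=\sum_k\kappa_k\ip{A^*v_k}{df^*v_k}\leq\sum_k\kappa_k=H_\dO\circ f\leq H.
\]
As all $\kappa_k$ are positive, $df^*v_k=A^*v_k$ for every $k$.
Both $df$ and $A$ map $T(\dM)$ into $N^\perp$, which is spanned by the $v_k$. So they agree on $T(\dM)$.

\smallskip\noindent\emph{Step 4: Integrating $A$.}
Let $\Phi\colon M\to\R^n$ be the harmonic extension of $f$.
Fix $v\in\R^n$ and put $Y=A^*v-\nabla\ip{\Phi}{v}$.
Then $\dv Y=0$.
The components of $Y$ in the parallel frame are harmonic, because parallel vector fields commute with the Laplacian.
By Step~3, $Y=y\nu$ along $\dM$ for some function $y$, and hence $0=\dv Y=\ip{\nabla_\nu Y}{\nu}+Hy$ there.
It follows that
\[
  \int_M|\nabla Y|^2=\int_\dM\ip{\nabla_\nu Y}{Y}=-\int_\dM Hy^2.
\]
Since $H>0$, the field $Y$ is parallel and vanishes on $\dM$, so $Y=0$.
Thus $d\Phi=A$, and $\Phi$ is a local isometry.

By the maximum principle, $\Phi$ takes values in the convex hull $\Omega$ of $\dO$.
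It maps boundary to boundary and, being open on the interior, interior to interior.
Therefore $\Phi\colon M\to\Omega$ is a local diffeomorphism of compact connected manifolds with boundary, and so a covering.
As $\Omega$ is simply connected, $\Phi$ is an isometry.

\smallskip\noindent\emph{Step 5: Convergence.}
The Hilbert--Schmidt norms satisfy $|df|^2=n-1$ and $|df_i|^2\leq(n-1)(1+\delta_i)^2$.
With $\Delta_\dM=\dv\nabla$, integration by parts gives, for the whole sequence,
\begin{align*}
  \int_\dM|df_i-df|^2&=\int_\dM\bigl(|df_i|^2-|df|^2\bigr)+2\int_\dM\ip{f_i-f}{\Delta_\dM f}\\
  &\leq C\bigl(\delta_i+\sup|f_i-f|\bigr).
\end{align*}
So $df_i\to df$ in $L^2$.
The $df_i$ are uniformly bounded, so they converge in $L^p$ for all $p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
If the theorem failed for some $p$ and $\varepsilon$, there would be maps $f_i$ satisfying \eqref{eq:hyp} with $\delta=1/i$, none of them $\varepsilon$-close in $W^{1,p}$ to the restriction of an isometry $M\to\Omega$.
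By Arzel\`a--Ascoli a subsequence converges uniformly, which contradicts Proposition~\ref{prop:sequence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gromov}]
We have $0<R<\infty$, because smooth maps $\Sigma\to\Sph^{n-1}$ of non-zero degree exist and are surjective.
Rescale so that $R=1$, and suppose that $\min h\geq n-1$.
Let $\Omega$ be the unit disk.
By the definition of $R$, for each $\delta>0$ some smooth map $\Sigma\to\dO$ satisfies \eqref{eq:hyp}.
Theorem~\ref{thm:almost} shows that $M$ is isometric to $\Omega$, and so $h\equiv n-1$.
This proves the inequality and shows that equality forces $M$ to be the disk of radius $R$.
The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Mollify $f$ as a map to $\R^n$ and compose with the nearest point projection to $\dO$.
This gives smooth maps $f_i\colon\dM\to\dO$ with $f_i\to f$ uniformly and $\limsup_i\Lip(f_i)\leq1$.
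For large $i$ they satisfy \eqref{eq:hyp} with suitable $\delta_i\searrow0$, so Proposition~\ref{prop:sequence} applies.
\end{proof}

\appendix

\section{Fill-ins with non-negative mean curvature}\label{app:miao}

Taking $N$ constant in \eqref{eq:bc} also gives \cite[Theorems~1.2 and~1.3]{CHZ}, without Atiyah--Patodi--Singer conditions.
The use of a local boundary condition for this purpose follows Raulot~\cite{Raulot} and Hijazi--Montiel~\cite{HM}.

The boundary Dirac operator is $\Bd=\sum_{j<n}c(\nu)c(e_j)\nabla_{e_j}+\frac12H$.
Recall that it is formally self-adjoint, anticommutes with $c(\nu)$, and depends only on the metric and spin structure of $\dM$.
Its complexification is a direct sum of copies of the spin Dirac operator of $\dM$, up to sign.
Likewise, $S\otimes\mathbb C$ is a direct sum of complex spinor bundles of $M$.

\begin{proposition}\label{prop:extension}
Assume that $\scal\geq0$ and $H\geq h_0\geq0$ for a smooth function $h_0$ on $\dM$.
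If $\Bd\psi=\frac12h_0\psi$ has a smooth solution $\psi\not\equiv0$, then $M$ carries a non-zero parallel spinor and $H=h_0$.
\end{proposition}

\begin{proof}
Let $N$ be constant, so that $\Bd$ anticommutes with $\chi$.
Subscripts $\pm$ denote components in the $\pm1$-eigenspaces of $\chi$.
Replacing $N$ by $-N$ if necessary, we have $\psi_-\not\equiv0$.
If $\Dirac$ has a non-zero kernel on $H^1_N(S)$, then \eqref{eq:main} shows that its elements are parallel and that $H\equiv0$, and we are done.

Otherwise $\Dirac$ is bijective.
Correcting an extension of $\psi$ by an element of $H^1_N(S)$, we find a smooth harmonic $\Psi$ with $\Psi_-=\psi_-$ on $\dM$.
The equations $\Bd\psi_\pm=\frac12h_0\psi_\mp$ imply $\int_\dM h_0|\psi_+|^2=\int_\dM h_0|\psi_-|^2$.
Hence
\[
  \int_\dM\ip{\Bd\Psi}{\Psi}=2\int_\dM\ip{\Bd\psi_-}{\Psi_+}=\int_\dM h_0\ip{\psi_+}{\Psi_+}\leq\frac12\int_\dM h_0|\Psi|^2.
\]
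Now \eqref{eq:SL} gives $\|\nabla\Psi\|^2+\frac12\int_\dM(H-h_0)|\Psi|^2\leq0$, and the claim follows.
\end{proof}

By Hitchin~\cite{Hitchin} and B\"ar~\cite{BaerHarmonic}, every closed spin manifold whose dimension is at least $3$ and congruent to $0,1,3$ or $7$ modulo $8$ has a metric with a non-zero harmonic spinor.
Certain Berger metrics on $\Sph^3$ are examples.
For such a metric, Proposition~\ref{prop:extension} with $h_0=0$ shows that a spin NNSC fill-in with $H\geq0$ has minimal boundary and a parallel spinor, and so is Ricci-flat.
This is \cite[Theorem~1.2]{CHZ}.

Next, let $\Sigma$ be the compact boundary, with mean curvature $h_0\geq0$, of a spin manifold with a parallel spinor.
Restriction gives a nowhere vanishing solution of $\Bd\psi=\frac12h_0\psi$.
So a spin NNSC fill-in of $(\Sigma,g_\Sigma,h)$ with $h\geq h_0$ has a parallel spinor, and $h=h_0$.
We may also multiply $\psi$ and $h_0$ by the indicator function of any component of $\Sigma$, which shows that $h$ vanishes outside that component.
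Thus $\Sigma$ is connected unless $h\equiv0$.
This is \cite[Theorem~1.3]{CHZ}.

\end{document}
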